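\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{lemma}{section}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\W}{{\mathbf W}}
\renewcommand{\H}{{\mathcal H}}
\newcommand{\dH}{{\dot{\mathcal H}}}
\newcommand{\WH}{{\mathcal{WH}}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\El}{E_{lin}}
\newcommand{\Aq}{A_{1/4}}
\newcommand{\pa}{\partial_\alpha}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Explicit energies for two dimensional water waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Hunter, Ifrim and Tataru on two
dimensional gravity waves in deep water: local well-posedness for large data
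with a non-Lipschitz velocity, the cubic lifespan for small data, and almost
global existence for small localized data. All three rest on one family of
energies, given in closed form by the powers of a Toeplitz operator. A
commutator identity of Wu shows that these energies need no normal form
correction. The remaining terms are bounded by H\"older's inequality and dyadic
summation.
\end{abstract}

\maketitle

\section{Introduction}

We study irrotational gravity waves on a two dimensional fluid of infinite
depth, with no surface tension. Local well-posedness for large Sobolev data is
due to Wu~\cite{wu97}, and the regularity was lowered by Alazard, Burq and
Zuily~\cite{abz}. Wu~\cite{wu09} also proved that small localized data yield
almost global solutions. Hunter, Ifrim and Tataru~\cite{HIT} sharpened both
results by working in holomorphic coordinates. Global solutions were obtained
in \cite{ip,ad,IT}, and Ai, Ifrim and Tataru~\cite{AIT,AIT2} later reached lower
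regularity through a paradifferential analysis.

The purpose of this article is to give a simpler proof of the three theorems of
\cite{HIT}, under their original hypotheses. No result on water waves is
assumed. We use only standard facts on Sobolev and Besov spaces, for which we
refer to \cite{BCD}, and the van der Corput lemma.

The space variable $\alpha$ lies in $\R$ or $\mathbb S^1$. A function is called
holomorphic if its spectrum lies in $(-\infty,0]$. With $H$ the Hilbert
transform, let $P=\frac12(I-iH)$ and $\bar P=I-P$. The surface $Z=\alpha+W$ and
the complex potential $Q$ are described by holomorphic functions $(W,Q)$ which
solve
\begin{equation}\label{ww}
\left\{
\begin{aligned}
&W_t+F(1+W_\alpha)=0,\\
&Q_t+FQ_\alpha-iW+P[|R|^2]=0.
\end{aligned}
\right.
\end{equation}
Here and below
\[
\W=W_\alpha,\quad U=\frac1{1+\W},\quad Y=1-U,\quad \gamma=|U|^2,\quad
R=UQ_\alpha,\quad F=P[R\bar U-\bar RU].
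\]
The pair $u=(\W,R)$ satisfies a closed system, which we write in terms of $Y$:
\begin{equation}\label{wwd}
\left\{
\begin{aligned}
&D_tY+\gamma R_\alpha=UM,\\
&D_tR=i-i(1+a)U.
\end{aligned}
\right.
\end{equation}
The material derivative is $D_t=\partial_t+b\pa$, and the real coefficients are
\[
b=2\Re(R-P[R\bar Y]),\qquad
a=i\left(\bar P[\bar RR_\alpha]-P[R\bar R_\alpha]\right),\qquad
M=2\Re(\bar UR_\alpha)-b_\alpha .
\]
We call $u$ \emph{admissible} if $1+\W$ is bounded away from zero. As $1+\W$ is
the derivative of a conformal map, this is understood to hold in the whole lower
half-plane, so that $Y$ is holomorphic. The surface may intersect itself. On
$\mathbb S^1$ we normalize as in \cite{HIT}: $W$ has imaginary mean, and $\W,R$
have mean zero. The equations are reversible, so the proofs treat only $t\ge0$.

The function spaces are given by
\[
\|u\|_{\dH_n}^2=\sum_{k=0}^n\|\pa^ku\|_{L^2\times\dot H^{1/2}}^2,\qquad
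\H_s=H^s\times H^{s+\frac12}.
\]
Writing $[f]_s=\|f\|_{\dot B^s_{\infty,2}}$, we use the control norms
\[
A=\|\W\|_{L^\infty}+\|Y\|_{L^\infty}+[R]_{1/2},\qquad
B=\||D|^{\frac12}\W\|_{BMO}+\|R_\alpha\|_{BMO}.
\]
In \cite{HIT} the norm $A$ also includes $\||D|^{1/2}R\|_{L^\infty}$, which we do
not need. The norm $B$ enters only through the intermediate norm of \cite{AIT},
\begin{equation}\label{AB}
\Aq=[Y]_{1/4}+[R]_{3/4},\qquad
\Aq^2\lesssim_A\sum_{m\in\mathbb Z}2^{\frac m2}\min(A,2^{-\frac m2}B)^2\lesssim AB.
\end{equation}

On the line $R$ need not be bounded; the meaning of $a,b,M$ in that case is
given in Appendix~\ref{a:id}. By a \emph{solution} of \eqref{wwd} we mean an
admissible distributional solution, continuous in $(t,\alpha)$, for which
$\|u\|_{\dH_1}+\|Y\|_{L^\infty}$ is bounded. The main result is the following.

\begin{theorem}\label{t:lwp}
Let $n\ge1$, and let $u_0\in\dH_n$ be admissible, on $\R$ or on $\mathbb S^1$.
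Then \eqref{wwd} has a unique solution with data $u_0$ on an interval $[0,T]$,
where $T$ depends only on $\|u_0\|_{\dH_1}$ and $\|Y_0\|_{L^\infty}$. It belongs
to $C([0,T];\dH_n)$. If $u_0^k-u_0\to0$ in $\H_n$, then $u^k-u\to0$ in
$C([0,T];\H_n)$. The solution extends as long as $A$ and $B$, or merely $A$ and
$\Aq$, stay bounded.
\end{theorem}

For $n=1$ this is slightly more than is proved in \cite{HIT}, where uniqueness
holds among limits of smooth solutions. For small data the lifespan is cubic.

\begin{theorem}\label{t:cubic}
There is $c_0>0$ such that, if $\|u_0\|_{\dH_1}\le\epsilon\ll1$ on $\R$ or on
$\mathbb S^1$, then the solution exists for $|t|\le c_0\epsilon^{-2}$. On this
interval $\|u(t)\|_{\dH_n}\lesssim_n\|u_0\|_{\dH_n}$ for every $n\ge1$.
\end{theorem}

The last result concerns the line. The system \eqref{ww} is invariant under the
scaling $(W,Q)\to(\lambda^{-2}W,\lambda^{-3}Q)(\lambda t,\lambda^2\alpha)$. With
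$S=t\partial_t+2\alpha\pa$, set $w=(S-2)W$, $r=(S-3)Q-Rw$ and
\[
\|(W,Q)\|_{\WH}^2=\|(W,Q)\|_{\dH_0}^2+\|(\W,R)\|_{\dH_5}^2+\|(w,r)\|_{\dH_0}^2.
\]

\begin{theorem}\label{t:almost}
There is $c_0>0$ such that, if $\|(W,Q)(0)\|_{\WH}\le\epsilon\ll1$, then the
solution of \eqref{ww} exists for $|t|\le e^{c_0\epsilon^{-2}}$, and there
\[
\|(W,Q)(t)\|_{\WH}\lesssim\epsilon,\qquad
|W|+|W_\alpha|+||D|^{\frac12}W_\alpha|+|R|+|R_\alpha|\lesssim\epsilon\la t\ra^{-\frac12}.
\]
\end{theorem}

(The norm is squared in the statement of this theorem in the arXiv version of
\cite{HIT}. That is a misprint; the form above is the one proved there.)

The main difficulty in these theorems is to find energies which lose no
derivatives and whose time derivative is quartic. In \cite{HIT} the equations
are differentiated, conjugated by weights and reduced to the linearized system,
with separate arguments for low and high orders. The result is then combined
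with a normal form energy, and the errors are controlled by Coifman--Meyer and
$BMO$ estimates. In \cite{AIT} the reduction uses paradifferential normal forms.
We replace these constructions by one formula, valid at every order and for data
of any size:
\begin{equation}\label{En}
E_n=\int(1+a)\gamma\,|\pa L^nW|^2\,d\alpha+\|L^{n+1}Q\|_{\dot H^{1/2}}^2,
\qquad Lf=iP[\gamma f_\alpha].
\end{equation}

The closest earlier work is Wu's paper \cite{wu20}, and two facts are taken from
it (Lemma~2.1 and Proposition~2.2 there). First, \eqref{ww} can be written as
$(PD_t)^2Q+LQ=0$. Second, $[PD_t,L]$ is given by an integral of three finite
differences. Both are reproved below. Wu commutes the equation with powers of
$PD_t$, and builds corrected energies with quintic derivative. We commute it
with powers of $L$ instead. Then no iterated time derivatives occur, coercivity
is an elliptic estimate, and only one term needs individual attention. That term
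accounts for the weight $1+a$. The outcome is a balanced estimate of the type
introduced in \cite{AIT}, with no smallness assumption. We do not recover the
fractional regularity results of \cite{AIT}, nor global existence.

The article is organized as follows. Section~\ref{s:lin} treats the linearized
equation, in real variables in which it has no source terms.
Section~\ref{s:ee} contains the estimates for $E_n$. The three theorems are
proved in Sections~\ref{s:lwp}, \ref{s:cubic} and \ref{s:decay}.
Appendix~\ref{a:id} collects algebraic identities, and Appendix~\ref{a:est} the
multilinear bounds. The appendices do not depend on
Sections~\ref{s:lin}--\ref{s:decay}.

\section{The linearized equation}\label{s:lin}

We call an admissible solution of \eqref{ww} \emph{regular} if $(W,Q)$ is smooth
in time with values in $H^\infty=\bigcap_mH^m$. In this section and the next all
solutions are regular. We set
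\[
c=(1+a)\gamma,\qquad \mu=D_tc-b_\alpha c=\gamma D_ta-cM,
\]
where the last equality follows from \eqref{Dgamma}. Since $a\ge0$,
Lemma~\ref{l:coef} gives
\begin{equation}\label{mu}
c\approx_A1,\qquad \|\mu\|_{L^\infty}\lesssim_A\Aq^2.
\end{equation}

\subsection{The equations in real form}
Let $(w,q)=(\delta W,\delta Q)\in H^\infty$ be the derivative of a family of
regular solutions with respect to a parameter, and put
\[
r=q-Rw,\qquad \eta=\Im(w\bar Z_\alpha),\qquad \psi=\Re r.
\]
These are the normal displacement and the good unknown of \cite{BHL,La}. We
claim that
\begin{equation}\label{lin}
\eta_t+(b\eta)_\alpha=|D|\psi,\qquad D_t\psi=-c\eta.
\end{equation}
By \eqref{DZ} we have $\Im(Z_t\bar Z_\alpha)=-\Im Q_\alpha$. Varying this
relation gives the first equation:
\[
\eta_t=\pa\Im(\bar Z_tw-q)=-\pa(\Im r+b\eta).
\]
Next we vary $D_tZ=\bar R$ and $\Re D_tQ=-\Im W+\frac12|R|^2$, which gives
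\[
D_tw+Z_\alpha\delta b=\delta\bar R,\qquad
\Re(D_tq+Q_\alpha\delta b)=-\Im w+\Re(R\,\delta\bar R).
\]
Hence $\Re(D_tq-RD_tw)=-\Im w$, and $D_t\psi=-\Im w-\Re(wD_tR)=-c\eta$.

\subsection{Energy estimates}
Let $\El=\int c\eta^2+\psi|D|\psi\,d\alpha$. The function $Uw$ is holomorphic
with imaginary part $\gamma\eta$, and on $\mathbb S^1$ its mean is imaginary.
Therefore $\El\approx_A\|(w,r)\|_{\dH_0}^2$. From \eqref{lin} and
$r_\alpha=\psi_\alpha-i|D|\psi$ we get
\begin{equation}\label{dElin}
\frac d{dt}\El=\int\mu\eta^2\,d\alpha+\Im\int b\,r_\alpha^2\,d\alpha.
\end{equation}

\begin{proposition}\label{p:lin}
a) We have $|\frac d{dt}\El|\lesssim_A(\Aq^2+\|R\|_{\dot H^{3/2}})\El$.

b) On $\R$, suppose that $\|(Y,R,b)\|_{C^{5/3}}\lesssim\tau\ll1$. Then there is a
correction $\mathcal C=O(\tau\El)$ such that
$|\frac d{dt}(\El+\mathcal C)|\lesssim\tau^2\El$.
\end{proposition}

\begin{proof}
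If $f,g$ are holomorphic, then $\int(P_j\phi)fg\,d\alpha$ involves only
frequencies $\lesssim2^j$ of $f$ and $g$. Thus
\[
\Big|\int br_\alpha^2\,d\alpha\Big|
\lesssim\sum_j\|P_jb\|_{L^\infty}\|P_{\le j+1}r_\alpha\|_{L^2}^2
\lesssim\|b\|_{\dot H^{3/2}}\|r\|_{\dot H^{1/2}}^2,
\]
and (a) follows from \eqref{mu} and \eqref{hankel}. For the same reason,
\begin{equation}\label{form}
\Big|\int\phi fg\,d\alpha\Big|\lesssim\|\phi\|_{C^\theta}\|f\|_{H^{-s}}\|g\|_{H^{-s'}},
\qquad s,s'\ge0,\quad\theta>s+s'.
\end{equation}

For (b) we use the cubic correction of \cite{HIT}, written in terms of
$z=2iP\eta$:
\[
\mathcal C=\Im\int\bar Rzr_\alpha\,d\alpha-\frac12\Re\int\bar Yz^2\,d\alpha.
\]
It is $O(\tau\El)$ by \eqref{form}. The system \eqref{lin} gives
\[
z_t+r_\alpha=-2i\pa P[b\eta],\qquad r_t-iz=-2P[b\psi_\alpha+(c-1)\eta],
\]
and these are $O(\tau\El^{1/2})$ in $H^{-1}$ and $H^{-1/2}$ respectively. By
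\eqref{bracket} we have $\|a\|_{C^{2/3}}\lesssim\tau^2$, so \eqref{wwd} gives
\[
\|Y_t+R_\alpha\|_{L^\infty}+\|R_t-iY\|_{C^{2/3}}\lesssim\tau^2.
\]
By \eqref{form}, all these errors contribute $O(\tau^2\El)$ to
$\frac d{dt}\mathcal C$. The main terms are
\[
\Im\int-i\bar Yzr_\alpha-\bar Rr_\alpha^2+i\bar Rzz_\alpha\,d\alpha
+\Re\int\tfrac12\bar R_\alpha z^2+\bar Yzr_\alpha\,d\alpha
=-\Im\int\bar Rr_\alpha^2\,d\alpha.
\]
Since $b-\bar RU$ is holomorphic,
$\int(b-\bar R)r_\alpha^2=-\int\bar RYr_\alpha^2=O(\tau^2\El)$. Adding
\eqref{dElin} completes the proof.
\end{proof}

\section{Higher order energy estimates}\label{s:ee}

Let $N_n=\|Y\|_{\dot H^n}+\|R\|_{\dot H^{n+1/2}}$. In this section implicit
constants depend on $A$ and $n$.

\begin{proposition}\label{p:ee}
For every $n\ge0$ the energy \eqref{En} has the following properties.

(i) Norm equivalence: $E_n\lesssim N_n^2\lesssim E_n+\Aq^{8n}E_0$.

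(ii) Cubic energy estimate: $|\frac d{dt}E_n|\lesssim\Aq^2N_n^2$.
\end{proposition}

By the Moser estimates $N_0+N_n\approx\|u\|_{\dH_n}$. Applying Gronwall's
inequality to $E_0+E_n$, we conclude that if $A+\Aq\le K$ on $[0,t]$, then
\begin{equation}\label{gronwall}
\|u(t)\|_{\dH_n}\le C_{K,n}\exp\Big(C_{K,n}\int_0^t\Aq^2\,ds\Big)\|u(0)\|_{\dH_n}.
\end{equation}

\subsection{The commutator}
We work with holomorphic functions modulo constants, so that the zero mode on
$\mathbb S^1$ plays no role. The $\dot H^{1/2}$ inner product is
$\la f,g\ra=\Im\int f\bar g_\alpha\,d\alpha$. For real $\phi$ let
\[
\Lambda=i\pa P,\qquad\bar\Lambda=-i\pa\bar P,\qquad
L_\phi f=iP[\phi f_\alpha],\qquad\D=PD_t=\partial_t-iL_b.
\]
Thus $L=L_\gamma$. Since
$\la L_\phi f,g\ra=\Re\int\phi f_\alpha\bar g_\alpha\,d\alpha$, each $L_\phi$ is
symmetric, and
\[
\frac d{dt}\la f,g\ra=\la\D f,g\ra+\la f,\D g\ra.
\]
Applying $P$ to \eqref{DZ}, we obtain the water wave equations in the form
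\begin{equation}\label{toep}
\D W=iLQ,\qquad\D Q=iW.
\end{equation}
By definition
$[\D,L_\phi]f=iP[\phi_tf_\alpha+b\pa P(\phi f_\alpha)-\phi\pa P(bf_\alpha)]$.
Writing the inner projections as $I-\bar P$, this becomes
\begin{equation}\label{com}
[\D,L_\phi]f=P\left[i(D_t\phi-b_\alpha\phi)f_\alpha
+b\bar\Lambda(\phi f_\alpha)-\phi\bar\Lambda(bf_\alpha)\right].
\end{equation}
For $\phi=\gamma$ it can be expressed by the brackets \eqref{brackets}.

\begin{lemma}[Wu \cite{wu20}]\label{l:wu}
For holomorphic $f$ we have
\[
[\D,L]f=P[\bar U\,\T(Uf_\alpha)],\qquad\T(g)=\{R,\bar U,g\}-\{U,\bar R,g\}.
\]
\end{lemma}

\begin{proof}
Let $g=Uf_\alpha$. The function $b-R\bar U$ is antiholomorphic and $b-\bar RU$ is
holomorphic. So in the last two terms of \eqref{com} we may replace $b$ by
$R\bar U$ and $\bar RU$ respectively. With \eqref{Dgamma} this gives
\[
[\D,L]f=P\left[\bar U\left(-iMg+R\bar\Lambda(\bar Ug)-U\bar\Lambda(\bar Rg)\right)\right].
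\]
Antiholomorphic terms in the parenthesis do not contribute. By \eqref{br-hol} we
may therefore replace it by $-iMg+\{R,\bar Ug\}-\{U,\bar Rg\}$, which equals
$\T(g)$ by \eqref{br-hol} and \eqref{aM}.
\end{proof}

\subsection{Norm equivalence}
We use the notation $O_s(\theta)$ of Appendix~\ref{a:order} for an expression in
$(Y,R)$ of order $s$ and size $\theta$. We have
\[
LW=iP[\bar UY],\qquad LQ=iP[\bar UR],\qquad LPf=P[\gamma\Lambda f].
\]
Hence by Lemma~\ref{l:order} the operator $L$ maps $PO_s(\theta)$ to
$PO_{s+1}(\theta)$, and
\begin{equation}\label{orders}
\pa L^kW=O_k(1),\qquad\pa L^kQ=O_{k-\frac12}(1),\qquad k\ge1.
\end{equation}
The map $f\to P[\bar Uf]$ has inverse $f\to P[\bar Z_\alpha f]$, so
\eqref{hankel} shows that
\begin{equation}\label{bottom}
\|LW\|_{\dot H^s}\approx\|Y\|_{\dot H^s},\qquad
\|LQ\|_{\dot H^s}\approx\|R\|_{\dot H^s},\qquad s>0.
\end{equation}
In particular $E_0\approx N_0^2$.

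Let $n\ge1$. Then $L^nW=PO_{n-1}(1)$ and $L^{n+1}Q=PO_{n-1/2}(1)$, so
$E_n\lesssim N_n^2$ by \eqref{O-sob}. For the converse let $f$ be $L^kW$ with
$1\le k<n$, or $L^kQ$ with $1\le k\le n$. By \eqref{orders},
$f_\alpha=O_{n-\sigma}(1)$ for some $\sigma\ge\frac12$. As $\gamma\approx1$,
Lemma~\ref{l:cubic}(b) gives
\[
\|f\|_{\dot H^{\sigma+1}}
\lesssim\|Lf\|_{\dot H^\sigma}+\|[\Lambda^\sigma,\gamma]f_\alpha\|_{L^2}
\lesssim\|Lf\|_{\dot H^\sigma}+\Aq\sum_m2^{(n-\frac14)m}\min(N_0,2^{-nm}N_n).
\]
We iterate this in $k$, starting from \eqref{bottom}, and find
\[
N_n\lesssim E_n^{\frac12}+\Aq N_0^{\frac1{4n}}N_n^{1-\frac1{4n}}.
\]
Young's inequality proves (i).

\subsection{The energy identity}
Let $f=L^nW$ and $g=L^{n+1}Q$, so that $E_n=\la L_cf,f\ra+\la g,g\ra$. By
\eqref{toep},
\[
\D f=ig+F_1,\qquad\D g=iL_cf+F_2,
\]
where
\[
F_1=[\D,L^n]W,\qquad F_2=[\D,L^{n+1}]Q-iL_{a\gamma}L^nW.
\]
Therefore
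\[
\frac d{dt}E_n=\la[\D,L_c]f,f\ra+2\la L_cf,F_1\ra+2\la g,F_2\ra.
\]
By \eqref{com}, the first term equals
\[
\int\mu|f_\alpha|^2\,d\alpha+2\Im\int\bar\Lambda(cf_\alpha)\,\overline{bf_\alpha}\,d\alpha.
\]
By the conjugate of \eqref{hankel}, the last integral is at most
\[
\|\bar P[cf_\alpha]\|_{\dot H^{1/4}}\|\bar P[bf_\alpha]\|_{\dot H^{3/4}}
\lesssim[c]_{1/4}[b]_{3/4}\|f_\alpha\|_{L^2}^2.
\]
Thus the first term is $O(\Aq^2N_n^2)$, by \eqref{mu} and Lemma~\ref{l:coef}. To
prove (ii) it remains to show that
\begin{equation}\label{sources}
\|F_1\|_{\dot H^1}+\|F_2\|_{\dot H^{1/2}}\lesssim\Aq^2N_n.
\end{equation}

\subsection{The source terms}
We begin with the term which is responsible for the weight $1+a$. By
Lemma~\ref{l:wu} and \eqref{br-hol},
\[
[\D,L]Q-iL_{a\gamma}W=P[\bar UG_0],\qquad
G_0=\T(R)+aY=\{R,R,\bar U\}+\{R,\bar RY\}.
\]
To estimate $G_0$ we use its integral form
\begin{equation}\label{G0}
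G_0=\frac1{2\pi}\int\left(|\delta_hR|^2\,Y(\cdot+h)-(\delta_hR)^2\,\delta_h\bar Y\right)\frac{dh}{h^2}.
\end{equation}
Viewed as a multilinear expression, $P[\bar UG_0]$ has the following property.
\begin{itemize}
\item[$(*)$] The frequency of the output, and that of each factor $Y$ or
$\bar Y$, is at most twice the larger frequency of the two $R$ factors.
\end{itemize}
Indeed, in $P[\bar U\{R,R,\bar U\}]$ only the $R$ factors have negative
frequency. The other term is $P[\bar UR\,\bar\Lambda(\bar RY)]$ by
\eqref{br-hol}. There the frequency of $\bar R$ dominates that of $Y$, and the
frequency of $R$ dominates those of $\bar U$ and of the output.

\medskip
\emph{The case $n=0$.} Here $F_1=0$ and $F_2=P[\bar UG_0]$. Consider the part of
$F_2$ in which the higher $R$ factor is the dyadic piece $R_m$. By $(*)$ it has
frequency $\lesssim2^m$. By \eqref{G0} and \eqref{CS}, its $L^2$ norm is
$\lesssim\|Y\|_{L^2}[R]_{3/4}2^{m/4}\|R_m\|_{L^\infty}$. Now \eqref{ball} gives
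\eqref{sources}.

\medskip
\emph{The case $n\ge1$.} By \eqref{O-sob} it suffices to prove that
\[
F_1=PO_{n-1}(\Aq^2),\qquad F_2=PO_{n-\frac12}(\Aq^2).
\]
We expand $[\D,L^l]=\sum_{j+k=l-1}L^j[\D,L]L^k$ and apply Lemma~\ref{l:wu}. By
Lemma~\ref{l:cubic}(a), \eqref{orders} and $UW_\alpha=Y=O_0(1)$, every term has
the required form, except for the term $k=0$ in $F_2$. What is left of $F_2$ is
\[
L^n[\D,L]Q-iL_{a\gamma}L^nW=L^{n-1}P[\gamma G]+i[L^{n-1},L_{a\gamma}]LW,
\]
where
\begin{equation}\label{G}
G=\Lambda(\bar U\T(R))+a\Lambda(\bar UY)=\Lambda(\bar UG_0)-[\Lambda,a](\bar UY).
\end{equation}
Since $[L,L_{a\gamma}]f=iP[\gamma[\Lambda,a](\gamma f_\alpha)]$, the commutator
term has the required form by Lemma~\ref{l:cubic}(b) and \eqref{orders}. It
remains to show that $G=O_{1/2}(\Aq^2)$, that is,
\[
\|\Delta_mG\|_{L^p}\lesssim\Aq^2\,2^{\frac m2}e_{m,p},\qquad p=2,\infty.
\]
We split $\Delta_mG$ into an increment in $R$ and an increment in $Y$.

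For the increment in $R$ we use the first formula in \eqref{G}. By \eqref{CS},
its first term contributes $2^m\|R_m\|_{L^p}[R]_{3/4}[Y]_{1/4}$. By
\eqref{a-dyadic} and \eqref{O-infty}, its second term contributes
$\Aq2^{-m/4}e_{m,p}\cdot\Aq2^{3m/4}$. Both bounds are as required.

For the increment in $Y$ we use the second formula. The commutator is handled by
\eqref{kernel} and \eqref{a-dyadic}. In $\Lambda(\bar UG_0)$ one factor is now
$Y_m$ or $\bar Y_m$, so by $(*)$ we may assume that one $R$ factor has frequency
$\approx2^m$. That factor has $[\,\cdot\,]_{1/4}$ norm $\lesssim2^{-m/2}\Aq$.
Hence \eqref{G0} and \eqref{CS} give the bound
$2^m\|Y_m\|_{L^p}[R]_{3/4}\,2^{-m/2}\Aq$. This completes the proof of
Proposition~\ref{p:ee}.

\section{Local well-posedness}\label{s:lwp}

In this section we prove Theorem~\ref{t:lwp}. We shall twice use the following
computation. Let $\omega=(1+a)/\gamma$, and suppose that holomorphic functions
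$(y,\rho)$ satisfy
\begin{equation}\label{model}
D_ty+\gamma\rho_\alpha=f,\qquad D_t\rho-i(1+a)y=g.
\end{equation}
Then $\I=\int\omega|y|^2+|\rho|^2+\Im(\rho\bar\rho_\alpha)\,d\alpha$ is
comparable to $\|(y,\rho)\|_{\H_0}^2$, and
\begin{equation}\label{dI}
\frac{d\I}{dt}=\int(\omega_t+(b\omega)_\alpha)|y|^2+b_\alpha|\rho|^2
+2\Re\left(\omega\bar yf+\bar\rho D_t\rho+i\rho_\alpha\bar g\right)d\alpha.
\end{equation}

\subsection{Regular solutions}\label{s:regular}
Consider admissible data $(W,Q)\in H^\infty$. We add $\nu\pa^2(Y,R)$, with
$0<\nu\le1$, to the right side of \eqref{wwd}. Let $m\ge3$ and $(Y,R)\in\H_m$.
By \eqref{hankel} and \eqref{bracket} we have $a,b\in H^{m+1/2}$ and $M\in H^m$,
with tame bounds. So the nonlinearity is a polynomial map $\H_m\to\H_{m-1}$. By
\eqref{poly} it preserves holomorphy, and also the mean zero condition. The
contraction principle gives a local solution.

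The pair $(y,\rho)=\pa^m(Y,R)$ solves \eqref{model} with right side
$\nu\pa^2(y,\rho)+(f,g)$. By the Leibniz rule,
$\|(f,g)\|_{\H_0}\lesssim\|(Y,R)\|_{\H_m}$. The constant here, as well as the
$L^\infty$ norms of $\omega_t,\omega_\alpha,\omega_{\alpha\alpha},b,b_\alpha$,
depends only on $\|(Y,R)\|_{\H_3}$ and $\inf|U|$. The viscous terms contribute at
most $\nu\int\omega_{\alpha\alpha}|y|^2$ to \eqref{dI}. Also $Y_t$ is bounded,
so $|U|$ stays bounded below in the half-plane for a short time. We obtain
bounds in every $\H_m$, uniformly in $\nu$, on an interval determined by
$\|(Y_0,R_0)\|_{\H_3}$ and $\inf|U_0|$.

The $m$-th derivative of the difference of two such solutions solves the same
system, with $\|(f,g)\|_{\H_0}\lesssim\|(Y-Y',R-R')\|_{\H_m}+|\nu-\nu'|$. Hence
the solutions converge as $\nu\to0$, and the limit is unique. Integrating
\eqref{ww} in time recovers $(W,Q)$, see \eqref{poly}. The same estimate shows
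that a smooth one parameter family of data gives a family of regular solutions
which is locally Lipschitz in the parameter, with values in every $H^m$.

\subsection{Uniform bounds}\label{s:uniform}
Let $u$ be any solution on a bounded interval, with
$\|u\|_{\dH_1}+\|Y\|_{L^\infty}\le K$. Let $\Phi_t$ be the flow of the Lipschitz
field $\beta=2\Re P_{\le0}R$. By \eqref{HS} and \eqref{hankel}, $b-\beta$ is
bounded in $H^1$. By \eqref{CS}, $a$ and $M$ are bounded in $L^2\cap L^\infty$.
Therefore
\begin{equation}\label{transport}
\|(\partial_t+\beta\pa)(Y,R)\|_{L^2}\lesssim_K1.
\end{equation}
So $(Y,R)(t)\circ\Phi_t-(Y_0,R_0)$ is Lipschitz in time with values in $L^2$,
and bounded in $H^1$. It is thus $C^{1/2}$ in time with values in
$L^\infty\cap H^{1/2}$. In particular
\begin{equation}\label{flow}
\begin{gathered}
(Y,R)(t)\circ\Phi_t=(Y_0,R_0)+O_K(t^{\frac12}),\\
\Phi_t(\alpha)=\alpha+2t\Re R_0(\alpha)+O_K(t),\qquad\log\Phi_t'=O_K(t).
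\end{gathered}
\end{equation}
Composition with $\Phi_t^{-1}$ is strongly continuous on $L^2$ and on
$\dot H^{1/2}$, so $u\in C\dH_0$. We also record the Sobolev bounds
\begin{equation}\label{holder}
|\delta_hY|\lesssim_K\min(1,|h|^{\frac12}),\qquad
|\delta_hR|\lesssim_K\min(|h|^{\frac14},|h|^{\frac78}).
\end{equation}

Now let $u$ be regular, and let $K_0=1+\|u_0\|_{\dH_1}+A(0)+\Aq(0)$. Assume that
$A+\Aq\le C_0K_0$ on $[0,T]$, where $T\le1$ and $C_0$ is a large universal
constant. By \eqref{gronwall} the above applies with $K=K(K_0)$. Let $T$ be small
in terms of $K$. By \eqref{flow}, $|U|\ge\frac12\inf|U_0|$. By \eqref{flow} and
\eqref{holder}, $(Y,R)\circ\Phi_t-(Y_0,R_0)$ is small in the seminorms which
occur in $A$ and $\Aq$. Composition with $\Phi_t$ changes these seminorms by at
most a universal factor. Hence $A+\Aq\le\frac12C_0K_0$, and the bootstrap closes.

The norm $\|R\|_{L^2}$ stays finite by \eqref{transport}. So regular solutions
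exist up to a time $T$ which depends only on $\|u_0\|_{\dH_1}$ and
$\|Y_0\|_{L^\infty}$, and satisfy
\begin{equation}\label{unif}
\|u\|_{L^\infty\dH_n}\lesssim\|u_0\|_{\dH_n},\qquad
\|\omega_t+(b\omega)_\alpha\|_{L^\infty}\lesssim1.
\end{equation}
The second bound holds by Lemma~\ref{l:coef}, since
$\omega_t+(b\omega)_\alpha=\gamma^{-1}D_ta+\omega M$.

\subsection{High frequencies}
Call $u_0$ \emph{elementary} if its Fourier transform is smooth and compactly
supported in $(-\infty,0)$; on $\mathbb S^1$, if it is a trigonometric
polynomial. Such data come from a pair $(W,Q)$ of the same kind. We claim that
for admissible elementary data, and $j\ge j_0(K_0)\geq0$,
\begin{equation}\label{tail}
\|P_ju\|_{L^\infty\dH_n}\lesssim
c_j(u_0):=2^{-j}\|P_{\le j}u_0\|_{\dH_{n+1}}+2^{(n+1)j}\|P_{>j}u_0\|_{\H_{-1}}.
\end{equation}
This is the argument of Bona and Smith \cite{BS}, in the frequency envelope form
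used in \cite{HIT}.

For large $j$ the data $P_{\le j}u_0+\theta P_{>j}u_0$, $0\le\theta\le1$, are
uniformly admissible. After decreasing $T$, the solutions $u^\theta$ satisfy
\eqref{unif}. They are Lipschitz in $\theta$, hence differentiable almost
everywhere. In the notation of Section~\ref{s:lin},
\[
\partial_\theta\W=w_\alpha,\qquad Z_\alpha\,\partial_\theta R=r_\alpha+R_\alpha w.
\]
Both $U$ and $Z_\alpha$ are multipliers of $H^{-1/2}$, and
$\|R_\alpha w\|_{H^{-1/2}}\lesssim\|R_\alpha\|_{L^4}\|w\|_{L^2}$. So
$\|\partial_\theta u^\theta\|_{\H_{-1}}\lesssim\|(w,r)\|_{\dH_0}$. At $t=0$ the
converse holds too, because $w$ and $r_\alpha$ have spectrum in $(-\infty,-1]$.
Proposition~\ref{p:lin}(a) now gives
$\|u^1-u^0\|_{\H_{-1}}\lesssim\|P_{>j}u_0\|_{\H_{-1}}$. Together with
\eqref{unif} for $u^0$ in $\dH_{n+1}$, this proves \eqref{tail}.

The $c_j$ are seminorms, and
$\sum_{j\ge0}c_j(u_0)^2\lesssim\|u_0\|_{\dH_n}^2$. So the tails of this series are
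uniformly small on compact subsets of $\dH_n$.

\subsection{Rough solutions}\label{s:rough}
Consider a sequence of solutions with a common bound $K$ and with $R^k(0,0)$
bounded. By Section~\ref{s:uniform} it is locally bounded and equicontinuous, so
a subsequence converges locally uniformly. By \eqref{holder} we can pass to the
limit pointwise in the integrals \eqref{aM} and \eqref{HS} which define $a,M,b$.
Hence the limit is a solution.

Given admissible $u_0\in\dH_n$, choose elementary $u_0^k\to u_0$ in $\dH_n$ with
$R_0^k(0)\to R_0(0)$. On the line the last condition can be arranged because
$R\to R(0)$ is unbounded for the $\dH_n$ norm. In the limit we obtain a solution
$u$ on $[0,T]$ with data $u_0$, which inherits \eqref{unif} and \eqref{tail}.
Since $u\in C\dH_0$, the bound \eqref{tail} shows that $u\in C\dH_n$.

\subsection{Uniqueness and continuous dependence}
We use Yudovich's argument \cite{Yu}. Let $u$ be the solution just constructed,
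and let $u'$ be any solution with $R_0-R_0'\in L^2$. Put
$(y,\rho)=(Y-Y',R-R')$. By \eqref{flow} and \eqref{holder}, first
$\Phi_t-\Phi'_t$ and then $\rho$ are bounded, where $\Phi'_t$ now denotes the
flow for $u'$. So $(\beta-\beta')R_\alpha'$ is bounded in $L^2$. By
\eqref{transport}, so are $(\partial_t+\beta\pa)(y,\rho)$ and $\rho$.

The pair $(y,\rho)$ solves \eqref{model} with
\begin{align*}
f&=-(b-b')Y_\alpha'-(\gamma-\gamma')R_\alpha'+U(M-M')-yM',\\
g&=-(b-b')R_\alpha'-i(a-a')U'.
\end{align*}
The identity \eqref{dI} is valid here. Indeed, in the coordinates given by
$\Phi_t$ we have $y,\rho\in L^\infty H^1\cap W^{1,\infty}L^2$, the time
derivative of $\omega$ is in $L^2+L^\infty$, and
$\int\rho\bar\rho_\alpha\,d\alpha$ is unchanged.

Let $0<s\le\frac14$. The Cauchy--Schwarz inequality in frequency gives
\begin{gather*}
\|\phi\chi\|_{L^2}\lesssim s^{-\frac12}
\min\left(\|\phi\|_{H^{1/2+s}}\|\chi\|_{L^2},\ \|\phi\|_{H^s}\|\chi\|_{H^{1/2}}\right),\\
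\|\phi\chi\|_{H^{1/2}}\lesssim s^{-\frac12}\|\phi\|_{H^{1/2+s}}\|\chi\|_{H^{1/2}}.
\end{gather*}
By \eqref{bracket}, the bracket $\{\phi,\chi\}$ obeys the same bounds as the
product $\phi\chi_\alpha$. We apply this to $a-a'$ and $M-M'$, with $\phi$ one of
$y,\rho$ or their conjugates. Further,
$b-b'=2\Re(P[\rho\bar U]-P[R'\bar y])$. By \eqref{HS} and \eqref{hankel},
$\|P[R'\bar y]\|_{H^{3/4}}\lesssim\|y\|_{L^2}$. Hence
$\|b-b'\|_{H^{1/2+s}}\lesssim\|(y,\rho)\|_{\H_s}$, and altogether
\[
\|(f,g)\|_{\H_0}\lesssim s^{-\frac12}\|(y,\rho)\|_{\H_s}.
\]
While $\I\le e^{-4}$, the pair $(y,\rho)$ is bounded in $\H_1$. Then
interpolation and \eqref{dI} give $\I'\lesssim s^{-1/2}\I^{1-s/2}$. With
$s=1/|\log\I|$ this reads
\[
\I'\lesssim\I\,|\log\I|^{\frac12}.
\]
Thus $|\log\I|^{1/2}$ decreases at a bounded rate. This proves uniqueness, and
continuous dependence in $\H_0$. By \eqref{tail}, the dependence is also
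continuous in $\H_n$.

\subsection{Continuation}
It remains to extend \eqref{gronwall} to rough solutions. For this we show that
the control norms of the approximations $u^k$ converge to those of $u$,
uniformly on any interval where the $u^k$ have a common bound $K$. By
\eqref{holder} and dominated convergence, it suffices that $Y^k\to Y$ and
$\delta_hR^k\to\delta_hR$ uniformly, for each $h$.

The convergence is locally uniform, and on $\R$ the limits vanish at infinity.
So we need only show that $(Y^k,\delta_hR^k)(t_k,\alpha_k)\to0$ whenever
$|\alpha_k|\to\infty$. Write $\alpha_k=\Phi^k_{t_k}(x_k)$ and
$v_k=R_0^k(x_k)$; then $|x_k|\to\infty$. The Galilean transforms
\[
(Y^k,R^k-v_k)(t,\alpha+x_k+2t\Re v_k)
\]
solve \eqref{wwd}, and their data tend to zero locally uniformly. By compactness
and uniqueness, so do the solutions. Since $\alpha_k-x_k-2t_k\Re v_k$ is bounded
by \eqref{flow}, the claim follows.

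Now suppose that $u$ satisfies $A+\Aq\le K$ on a compact interval. By the above,
\eqref{gronwall} and a continuity argument, for large $k$ the solutions $u^k$
exist there and satisfy $A+\Aq\le K+1$. Letting $k\to\infty$ gives
\eqref{gronwall} for $u$. Hence the $\dH_n$ norm stays bounded on finite
intervals as long as $A$ and $\Aq$ do, and the solution extends. In view of
\eqref{AB}, Theorem~\ref{t:lwp} is proved.

\section{Cubic lifespan bounds}\label{s:cubic}

As long as $\|u\|_{\dH_1}\le C_0\epsilon\ll1$, we have
$A+\Aq\lesssim C_0\epsilon$. So \eqref{gronwall} applies with $K=1$, and
\[
\|u(t)\|_{\dH_n}\le C_n\exp(C_nC_0^2\epsilon^2t)\|u_0\|_{\dH_n},\qquad n\geq1.
\]
Take $C_0=4C_1$ and $c_0=(C_1C_0^2)^{-1}$. For $t\le c_0\epsilon^{-2}$ the case
$n=1$ improves the assumed bound. Theorem~\ref{t:cubic} follows.

\section{Pointwise decay and almost global solutions}\label{s:decay}

We now prove Theorem~\ref{t:almost}. As in \cite{ip,HIT}, the scaling field is
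applied only once.

\subsection{Reduction to elementary data}
Since $R=Q_\alpha-R\W$, we have
\begin{equation}\label{RL2}
\|R\|_{L^2}\lesssim\|R\|_{\dot H^{1/2}}+\|Q\|_{\dot H^{1/2}}+\|R\W\|_{L^2}.
\end{equation}
At $t=0$ we have $w=2\alpha\W-2W$ and $r=2\alpha R-3Q+2RW$. So $\alpha\W\in L^2$,
and the last term in \eqref{RL2} is finite and can be absorbed. In a product of
holomorphic functions the output has the highest frequency, so
\[
\|R\W\|_{\dot H^{-1/2}}+\|RW\|_{\dot H^{1/2}}\lesssim\|R\|_{H^1}\|W\|_{H^1}.
\]
Thus for small data the $\WH$ norm at $t=0$ is comparable to
\[
\|W\|_{H^6}+\|R\|_{\dot H^{-1/2}\cap\dot H^{11/2}}+\|\alpha\W\|_{L^2}+\|\alpha R\|_{\dot H^{1/2}}.
\]
Truncation and mollification in frequency show that elementary data are dense
for this norm. By continuous dependence in $\H_5$ and lower semicontinuity, it
suffices to prove the theorem for such data.

The solution is then regular. The rescaled data depend smoothly on $\lambda$ in
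$H^\infty$. So by Section~\ref{s:regular} we have $SW,SQ\in H^\infty$, and
Section~\ref{s:lin} applies to $(w,r)$.

Let $\epsilon_1=C_0\epsilon$, with $C_0$ large and $\epsilon_1^2\le\epsilon$. On
an interval $[0,T]$, with $T\le e^{c_0\epsilon^{-2}}$, we assume that
\begin{equation}\label{boot}
\|(W,Q)\|_{\WH}\le\epsilon_1,\qquad
\|(W,\W,R)\|_{C^{5/3}}\le\tau:=\epsilon_1\la t\ra^{-\frac12}.
\end{equation}
It is enough to recover these bounds with $\epsilon_1$ replaced by $O(\epsilon)$,
with constants independent of $C_0$. By \eqref{RL2} and the Moser estimates, the
functions
\begin{equation}\label{list}
W,\quad\W,\quad Y,\quad R,\quad Q_\alpha,\quad\gamma-1,\quad b
\end{equation}
are $O(\epsilon_1)$ in $H^5$ and $O(\tau)$ in $C^{5/3}$. A product of two of them
is $O(\epsilon_1\tau)$ in $H^5$. (For $b$ we use this bound on $R\bar Y$.)

\subsection{The energy bounds}
By \eqref{toep} and $\Im(Z_t\bar Z_\alpha)=-\Im Q_\alpha$,
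\[
\frac12\frac d{dt}\|Q\|_{\dot H^{1/2}}^2=2\int\Im W\,\Im Q_\alpha\,d\alpha
=-\frac d{dt}\int(\Im W)^2\,\Re Z_\alpha\,d\alpha.
\]
This conservation law controls $\|(W,Q)\|_{\dH_0}$. The other two parts of the
$\WH$ norm are controlled by \eqref{gronwall} and Proposition~\ref{p:lin}(b).
Since $\Aq\lesssim\tau$, we obtain for $c_0=C_0^{-2}$
\begin{equation}\label{energy}
\|(W,Q)(t)\|_{\WH}\lesssim\epsilon\exp\Big(C\int_0^t\tau^2\,ds\Big)\lesssim\epsilon.
\end{equation}

\subsection{The pointwise bounds}
For $t\le1$ these follow from \eqref{energy}, so let $t\ge1$. By Bernstein's
inequality, $\|P_j(W,\W,R)\|_{C^{5/3}}\lesssim\epsilon2^{-3j/2}$ for $j\ge0$. This
settles the frequencies $2^j>t^{1/3}$.

For the others we use the normal form of \cite{HIT}. With $\kappa=2\Re W$, let
\[
\tilde W=W-P[\kappa\W],\qquad\tilde Q=Q-P[\kappa Q_\alpha].
\]
Both $W-\tilde W$ and $R-\tilde Q_\alpha$ are $O(\epsilon_1\tau)=O(\epsilon t^{-1/2})$
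in $H^4$. So it suffices to estimate $\tilde W$ in $C^{8/3}$ and
$\tilde Q_\alpha$ in $C^{5/3}$. By \eqref{toep}, the quantities
\begin{align*}
k_1&=W_t+Q_\alpha=-P[b\W+(\gamma-1)Q_\alpha],& k_2&=Q_t-iW=-P[bQ_\alpha],\\
k_3&=\kappa_t+b=-2\Re P[b\W],& k_4&=\kappa_\alpha+\gamma-1
\end{align*}
are at least quadratic in the functions \eqref{list}, hence $O(\epsilon_1\tau)$
in $H^5$. Direct substitution gives
\[
\tilde W_t+\tilde Q_\alpha=-P[k_3\W+k_4Q_\alpha+\kappa\pa k_1],\qquad
\tilde Q_t-i\tilde W=-P[k_3Q_\alpha+\kappa\pa k_2].
\]
Therefore $v=\tilde W\pm|D|^{1/2}\tilde Q$ satisfies
\[
v_t=\pm i|D|^{\frac12}v+f,\qquad\|f\|_{L^2}\lesssim\epsilon_1\tau^2\le\epsilon t^{-1}.
\]

We claim that for $2^j\le t^{1/3}$,
\begin{equation}\label{vj}
\|P_jv\|_{L^2}\lesssim\epsilon\la2^j\ra^{-6},\qquad\|P_jSv\|_{L^2}\lesssim\epsilon.
\end{equation}
We have $Q_\alpha=R+R\W$, $SW=w+2W$ and $SQ=r+3Q+Rw$. So the linear terms obey
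\eqref{vj} by \eqref{energy}. The quadratic terms in $v$ are $O(\epsilon_1\tau)$
in $H^{9/2}$; at low frequency we use $Q\in\dot H^{1/2}$ directly. The quadratic
terms in $Sv$ are $O(\epsilon_1\tau)$ in $H^{-3/2}$, because
\[
SP[\kappa\phi_\alpha]=P[(S\kappa)\phi_\alpha+\kappa\pa(S-2)\phi]
\]
is $O(\epsilon_1\tau)$ in $H^{-1}$ for $\phi=W,Q$. In both cases the loss is
$\la2^j\ra^{3/2}\lesssim t^{1/2}$, and \eqref{vj} follows.

The profile $g=e^{\mp it|D|^{1/2}}v$ satisfies
$2\alpha g_\alpha=e^{\mp it|D|^{1/2}}(Sv-tf)$. Hence
$\|\alpha P_jg\|_{L^2}\lesssim2^{-j}\epsilon$. By the van der Corput lemma, the
kernel of $e^{\pm it|D|^{1/2}}$ at frequency $2^j$ is $O(t^{-1/2}2^{3j/4})$.
Since $\|\phi\|_{L^1}^2\lesssim\|\phi\|_{L^2}\|\alpha\phi\|_{L^2}$, we conclude
that
\[
\|P_jv\|_{L^\infty}\lesssim t^{-\frac12}2^{\frac{3j}4}\|P_jg\|_{L^1}
\lesssim\epsilon t^{-\frac12}2^{\frac j4}\la2^j\ra^{-3}.
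\]
This remains summable after multiplication by $\la2^j\ra^{8/3}$. Thus
\eqref{boot} is improved, and Theorem~\ref{t:almost} is proved.

\appendix

\section{Holomorphic identities}\label{a:id}

Let $\delta_hf=f(\cdot+h)-f$. Following Wu \cite{wu97,wu20}, we use the brackets
\begin{equation}\label{brackets}
\{f,g\}=\frac1{2\pi}\int_\R\delta_hf\,\delta_hg\,\frac{dh}{h^2},\qquad
\{f,g,k\}=\frac1{2\pi}\int_\R\delta_hf\,\delta_hg\,\delta_hk\,\frac{dh}{h^2}.
\end{equation}
The integrals are over $\R$ in the periodic case as well. From
$|D|f=-\frac1\pi\,\mathrm{p.v.}\!\int h^{-2}\delta_hf\,dh$ we get
\begin{equation}\label{bracket}
\{f,g\}=\tfrac12\left(f|D|g+g|D|f-|D|(fg)\right),\quad
\text{with symbol }\min(|\xi|,|\xi'|)\,1_{\xi\xi'<0}.
\end{equation}
Recall that $\bar\Lambda=-i\pa\bar P$, so $|D|=2\bar\Lambda+i\pa$. If $f,k$ are
holomorphic, then $\bar\Lambda f=0$ and $\{f,k\}=0$. Hence for any $\phi$,
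\begin{equation}\label{br-hol}
\{f,\phi\}=f\bar\Lambda\phi-\bar\Lambda(f\phi),\qquad
\{f,\phi k\}=\{f,\phi,k\}+\{f,\phi\}k.
\end{equation}
In particular $\bar UR_\alpha-\pa P[R\bar U]=-i\{R,\bar U\}$, and we find
\begin{equation}\label{aM}
a=\{R,\bar R\}\ge0,\qquad iM=\{R,\bar U\}-\{U,\bar R\}.
\end{equation}
For holomorphic $y\in L^2$ we have
\begin{equation}\label{HS}
P[R\bar y]=\frac i{2\pi}\int\frac{\delta_hR}h\,\bar y(\cdot+h)\,dh\quad\text{on }\R,
\qquad\|P[R\bar y]\|_{L^2}\lesssim\|R\|_{\dot H^{1/2}}\|y\|_{L^2}.
\end{equation}
The inequality is a Hilbert--Schmidt bound, and holds on $\mathbb S^1$ too. When
$R$ does not decay, \eqref{aM} and \eqref{HS} define $a$, $M$ and $b$.

Since $b=F+\bar RU$, the system \eqref{ww} is equivalent to
\begin{equation}\label{DZ}
D_tZ=\bar R,\qquad D_tQ=iW+\bar P[|R|^2].
\end{equation}
The first equation in \eqref{wwd} reads $D_tU=U(\bar UR_\alpha-M)$, so
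\begin{equation}\label{Dgamma}
D_t\gamma-b_\alpha\gamma=-M\gamma.
\end{equation}
Finally we insert $b=F+\bar RU$ and $\bar RR_\alpha+ia=\pa P[|R|^2]$ in
\eqref{wwd}. This gives Dyachenko's form \cite{Dy} of the system,
\begin{equation}\label{poly}
Y_t=UF_\alpha-FU_\alpha,\qquad R_t=iY-FR_\alpha-U\pa P[|R|^2].
\end{equation}
Its right sides are holomorphic. In terms of $Z_\alpha=1/U$ and $Q_\alpha=R/U$, it
is the $\alpha$ derivative of \eqref{ww}.

\section{Norms and multilinear estimates}\label{a:est}

\subsection{Besov spaces}
We write $f_m=P_mf$ and $f_{\le m}=P_{\le m}f$, $m\in\mathbb Z$, for the usual
Littlewood--Paley pieces. For $0<s<1$ the norm $\|f\|_{\dot B^s_{p,2}}^2$ is
comparable to $\int\|\delta_hf\|_{L^p}^2|h|^{-1-2s}dh$. So by the Cauchy--Schwarz
inequality,
\begin{equation}\label{CS}
\int\|\delta_hf\|_{L^p}\|\delta_hg\|_{L^\infty}\frac{dh}{h^2}
\lesssim\|f\|_{\dot B^{1-s}_{p,2}}[g]_s.
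\end{equation}
If $f^{(m)}$ has spectrum in $|\xi|\lesssim2^m$, then Young's inequality for
sequences gives
\begin{equation}\label{ball}
\Big\|\sum_mf^{(m)}\Big\|_{\dot B^s_{p,q}}
\lesssim\big\|2^{sm}\|f^{(m)}\|_{L^p}\big\|_{\ell^q},\qquad s>0.
\end{equation}
If $g$ is holomorphic, then $P_jP[f_m\bar g]=0$ for $j>m+2$. The same summation
gives
\begin{equation}\label{hankel}
\|P[f\bar g]\|_{\dot B^s_{p,2}}\lesssim\|f\|_{\dot B^s_{p_1,2}}\|g\|_{L^{p_2}},
\qquad s>0,\quad\frac1p=\frac1{p_1}+\frac1{p_2}.
\end{equation}
Let $\Lambda^\sigma=|D|^\sigma P$, $\sigma>0$. On frequencies $\lesssim2^m$ it
acts by convolution with a kernel of size
$2^{(1+\sigma)m}\la2^mh\ra^{-1-\sigma}$. So if $f,g$ have such frequencies,
$1\le p\le\infty$ and $0<\theta<\min(1,\sigma)$, then
\begin{equation}\label{kernel}
\|\Lambda^\sigma g\|_{L^p}\lesssim2^{\sigma m}\|g\|_{L^p},\qquad
\|[\Lambda^\sigma,f]g\|_{L^p}\lesssim2^{(\sigma-\theta)m}\|f\|_{\dot C^\theta}\|g\|_{L^p}.
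\end{equation}

\subsection{The order of an expression}\label{a:order}
From here on $Y,R\in H^\infty$, and constants depend on $A$. An
\emph{expression} is a function $f(Y,R)$ formed from $1,Y,R$ by linear
combinations, products, conjugation, the operators $\Lambda^\sigma$ and the
brackets. As in Meyer's proof of the Moser estimates \cite{Me}, we set
\[
f^{[m]}=f(Y_{\le m},R_{\le m}),\qquad\Delta_mf=f^{[m]}-f^{[m-1]},\qquad
f=f(0,0)+\sum_m\Delta_mf.
\]
Both $f^{[m]}$ and $\Delta_mf$ have frequency $\lesssim2^m$. Let
$e_{m,p}=\|Y_m\|_{L^p}+2^{m/2}\|R_m\|_{L^p}$, so that
\[
e_{m,\infty}\lesssim1,\qquad\|2^{\frac m4}e_{m,\infty}\|_{\ell^2}\approx\Aq,\qquad
\|2^{nm}e_{m,2}\|_{\ell^2}\approx N_n=\|Y\|_{\dot H^n}+\|R\|_{\dot H^{n+1/2}}.
\]
For $s\ge0$ we write $f=O_s(\theta)$ if for all $m$
\[
\|f^{[m]}\|_{L^\infty}\lesssim\theta2^{sm},\qquad
\|\Delta_mf\|_{L^p}\lesssim\theta2^{sm}e_{m,p},\quad p=2,\infty.
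\]
If $s>0$ and $f(0,0)=0$, the first condition follows from the second. Summing
over $m$ and using \eqref{ball}, we see that $f=O_s(\theta)$ implies
\begin{gather}
\|f\|_{\dot H^{n-s}}\lesssim\theta N_n\quad(n>s),\label{O-sob}\\
[f^{[m]}]_{1/4}\lesssim\theta\Aq2^{sm},\qquad
\|f^{[m]}\|_{L^\infty}\lesssim\theta\Aq2^{(s-\frac14)m},\label{O-infty}
\end{gather}
where the last bound requires $s\ge\frac12$.

\begin{lemma}\label{l:order}
We have $O_s(\theta)O_{s'}(1)=O_{s+s'}(\theta)$ and
$\Lambda^\sigma O_s(\theta)=O_{s+\sigma}(\theta)$. The expressions $Y,U,\gamma,a$
are $O_0(1)$, and $\Lambda(\bar UR)=O_{1/2}(1)$. In addition,
\begin{equation}\label{a-dyadic}
\|\Delta_ma\|_{L^p}\lesssim\Aq2^{-\frac m4}e_{m,p},\qquad
\|a^{[m]}\|_{\dot C^{1/2}}\lesssim\Aq^2.
\end{equation}
\end{lemma}

\begin{proof}
The two rules follow from $\Delta_m(fg)=f^{[m]}\Delta_mg+g^{[m-1]}\Delta_mf$ and
\eqref{kernel}. The claim for $Y$, hence for $U$ and $\gamma$, is clear. By
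\eqref{aM} and \eqref{CS},
\[
\|a^{[m]}\|_{L^\infty}\lesssim[R]_{1/2}^2,\qquad
\|\Delta_ma\|_{L^p}\lesssim2^{(1-s)m}\|R_m\|_{L^p}[R]_s.
\]
Taking $s=\frac12$ gives $a=O_0(1)$. Taking $s=\frac34$ gives the first bound in
\eqref{a-dyadic}, and the second follows by \eqref{ball}. Finally, for
holomorphic $g$ the function $\Lambda(\bar gR_j)$ has frequency $\lesssim2^j$. So
\[
\|\Delta_m\Lambda(\bar UR)\|_{L^p}
\lesssim2^m\|R_m\|_{L^p}+\sum_{j<m}2^j\|Y_m\|_{L^p}\|R_j\|_{L^\infty}
\lesssim2^{\frac m2}e_{m,p}.\qedhere
\]
\end{proof}

\begin{lemma}\label{l:cubic}
Let $g=O_s(1)$.

a) The brackets $\{R,\bar U,g\}$ and $\{U,\bar R,g\}$ are $O_s(\Aq^2)$.

b) If $s,\sigma\ge\frac12$, then $[\Lambda,a]g=O_{s+1/2}(\Aq^2)$ and
$[\Lambda^\sigma,\gamma]g=O_{s+\sigma-1/4}(\Aq)$.
\end{lemma}

\begin{proof}
a) By \eqref{CS},
$\int\|\delta_hR\|_{L^\infty}\|\delta_hY\|_{L^\infty}h^{-2}dh\lesssim\Aq^2$. This
gives the uniform bound, and handles the term where $\Delta_m$ falls on $g$. If it
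falls on $Y$, we get $\|Y_m\|_{L^p}[R]_{3/4}[g^{[m]}]_{1/4}$. If it falls on $R$,
we use $\|\delta_hR_m\|_{L^p}\lesssim|2^mh|^{1/2}\|R_m\|_{L^p}$ and the
Cauchy--Schwarz inequality to get
$2^{m/2}\|R_m\|_{L^p}[Y]_{1/4}[g^{[m]}]_{1/4}$. In both cases \eqref{O-infty}
concludes the argument.

b) For $\phi=a$ or $\phi=\gamma$, write
\[
\Delta_m([\Lambda^\sigma,\phi]g)
=[\Lambda^\sigma,\phi^{[m]}]\Delta_mg+[\Lambda^\sigma,\Delta_m\phi]g^{[m-1]}.
\]
For the first term we use \eqref{kernel}, with
$\|a^{[m]}\|_{\dot C^{1/2}}\lesssim\Aq^2$ or
$\|\gamma^{[m]}\|_{\dot C^{1/4}}\lesssim\Aq$. The second is bounded by
$2^{\sigma m}\|\Delta_m\phi\|_{L^p}\|g^{[m-1]}\|_{L^\infty}$, and we use
\eqref{a-dyadic} and \eqref{O-infty}.
\end{proof}

\subsection{Bounds for the coefficients}

\begin{lemma}\label{l:coef}
For regular solutions we have $[b]_{1/2}\lesssim1$ and
\[
[c]_{1/4}+[b]_{3/4}\lesssim\Aq,\qquad
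\|M\|_{L^\infty}+\|D_ta\|_{L^\infty}\lesssim\Aq^2.
\]
\end{lemma}

\begin{proof}
The bounds for $b=2\Re P[R\bar U]$ follow from \eqref{hankel}, and the bound for
$M$ from \eqref{aM} and \eqref{CS}. Both $c=(1+a)\gamma$ and $D_tR=i-i(1+a)U$ are
$O_0(1)$, so $[c]_{1/4}+[D_tR]_{1/4}\lesssim\Aq$. Differentiating \eqref{aM} gives
\[
D_ta=2\Re\{D_tR,\bar R\}-\frac1\pi\Re J(R;b,\bar R),\qquad
J(f;g,k)=\int f_\alpha(\cdot+h)\,\delta_hg\,\delta_hk\,\frac{dh}{h^2}.
\]
The first term is $O(\Aq^2)$ by \eqref{CS}.

In $J$ we decompose the three inputs into dyadic pieces, with frequencies
$2^{j_1}\le2^{j_2}\le2^{j_3}$. We use
$\|\delta_hf_j\|_{L^\infty}\lesssim\min(1,2^j|h|)\|f_j\|_{L^\infty}$. If the
derivative falls on one of the two lower pieces, the integral is bounded by
$2^{j_1+j_2}(1+j_3-j_1)$ times the three $L^\infty$ norms. The same bound holds
in the remaining case, because integration by parts in $h$ gives
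\[
J(f;g,k)+J(g;k,f)+J(k;f,g)=2\int\delta_hf\,\delta_hg\,\delta_hk\,\frac{dh}{h^3}.
\]
The lowest piece is $O(2^{-j_1/2})$. The other two are bounded by $2^{-3j/4}d_j$,
with $\|d\|_{\ell^2}\lesssim\Aq$. Therefore
\[
|J(R;b,\bar R)|\lesssim\sum_{j_1\le j_2\le j_3}(1+j_3-j_1)\,
2^{\frac{j_1-j_3}2+\frac{j_2-j_3}4}d_{j_2}d_{j_3}\lesssim\Aq^2.\qedhere
\]
\end{proof}

\end{document}
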